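\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\CS}{\texttt{CountSketch}}

\title{Making the Hashing Trick Fail:\\ Tight Bounds on the Robustness of Linear Sketches to Adaptive Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
CountSketch recovers $\ell_2$-$\epsilon$-heavy hitters from $d=O(\ell/\epsilon)$ linear measurements. Cohen, Nelson, Sarl\'os and Stemmer showed that $O(\ell^2)$ queries suffice to construct an input whose sketch is biased, although a suitable estimator might still answer that input correctly. We force actual errors, on a constant fraction of the queries, for every linear sketch with $d$ rows. Our attacks use $O(\epsilon^2d^2)$ queries against stateless estimators, which is $O(\ell^2)$ for CountSketch, and $O(\epsilon d^2)$ queries against arbitrary ones. The first bound is optimal up to logarithmic factors. The second is optimal up to a constant: we give a sketch that answers $r$ adaptive queries with $O(\sqrt{r/\epsilon})$ rows once $r\ge\mathrm{poly}(1/\epsilon,\log n)$, improving on $\tilde O(\sqrt r/\epsilon)$. For norm estimation with relative error $\alpha$, we obtain an attack of size $O(\alpha^2d^2)$, removing the logarithmic factor from the best known bound, and show that stateless estimators support exactly $\Theta(\alpha^4d^2)$ queries.
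\end{abstract}

\section{Introduction}

\CS~\cite{CCF} and feature hashing~\cite{WDLSA} compress a vector $v\in\R^n$ by hashing its keys, with random signs, into $b$ buckets, and repeating this $\ell$ times. The result is a \emph{linear sketch} $Av$ with $d=\ell b$ rows. With $b=\Theta(1/\epsilon)$ it reveals the keys that satisfy $v_i^2\ge\epsilon\|v\|^2$, and one random $A$ serves exponentially many (in $\ell$) inputs that are fixed in advance.

Far fewer inputs can be served when they depend on earlier outputs, since every output leaks information about $A$. Differential privacy limits this leakage~\cite{HKMMS}. The best known heavy hitters construction, due to Cohen et al.~\cite{CLNSSS}, answers $r$ adaptive queries with $\tilde O(\sqrt r/\epsilon)$ rows, that is, $r=\tilde\Omega(\ell^2)$. For norm estimation with relative error $\alpha$, Gribelyuk et al.~\cite{GLLMWYZ} recently achieved $\tilde O(\sqrt r/\alpha+1/\alpha^2)$ rows with an estimator that keeps state between queries.

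Limits on robustness come from attacks. Hardt and Woodruff~\cite{HW} broke every linear norm sketch with $\mathrm{poly}(d)$ queries. Cohen, Nelson, Sarl\'os and Stemmer~\cite{CNSS} showed that $O(\ell^2)$ queries to any correct \CS{} estimator yield an input whose measurements are biased. They noted that a specialized estimator might survive this input, and suggested that their attack should extend to all linear heavy hitters sketches. Ahmadian, Cohen and Stemmer~\cite{ACS} obtained a guarantee of the same kind for all linear norm sketches. Cohen and Stemmer~\cite{CS} then forced actual errors in norm estimation, against every estimator, with $O(d+\alpha^2d^2\log(2+\alpha^2d))$ queries. They removed the logarithm only for estimators that depend on the sketch through a certain sufficient statistic.

\subsection*{Contribution}

We give attacks on heavy hitters that apply to every matrix with $n\ge Cd$ and make a constant fraction of the outputs wrong (Theorem~\ref{thm:attack}). Against a stateless estimator they use $O(\epsilon^2d^2)$ queries. For \CS{} this is the $O(\ell^2)$ of \cite{CNSS}, with failure in place of bias. Against an arbitrary estimator they use $O(\epsilon d^2)$ queries.

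The factor $1/\epsilon$ between these bounds is real. We construct a stateful estimator that matches the second attack up to a constant whenever $r\ge\epsilon^{-9}+\epsilon^{-5}\log^2n$ (Theorem~\ref{thm:stateful}). It answers $\Omega(\ell^2/\epsilon)$ queries with $\ell/\epsilon$ rows, so $\ell^2$ is not a barrier for linear sketches in general. For stateless estimators it is the barrier, up to logarithmic factors (Theorem~\ref{thm:stateless}).

For norm estimation the attacks use $O(\alpha^2d^2)$ queries in general and $O(\alpha^4d^2)$ against stateless estimators (Theorem~\ref{thm:norm}). The first bound improves that of \cite{CS} in the same model. The second is optimal up to a constant for all $\alpha$ (Theorem~\ref{thm:normupper}). In particular, at constant accuracy the best linear norm sketch answers $\Theta(d^2)$ adaptive queries, with no logarithmic factor on either side.

The table lists the number of rows needed for $r\ge2$ adaptive queries, when $n$ is at least a large constant times the lower bound (and times $\alpha^{-2}$, for norms). All entries but the cited one are proved here.

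\begin{center}
\begin{tabular}{llll}
\toprule
Task & Estimator & Lower bound & Upper bound\\
\midrule
Heavy hitters & general & $\Omega(\sqrt{r/\epsilon})$ & $O(\sqrt{r/\epsilon}+\epsilon^{-5}+\epsilon^{-3}\log n)$\\
Heavy hitters & stateless & $\Omega(\sqrt r/\epsilon)$ & $O(\sqrt r\log^2(nr/\epsilon)/\epsilon)$\\
Norm & general & $\Omega(\sqrt r/\alpha)$ & $\tilde O(\sqrt r/\alpha+\alpha^{-2})$ \cite{GLLMWYZ}\\
Norm & stateless & $\Omega(\sqrt r/\alpha^2)$ & $O(\sqrt r/\alpha^2)$\\
\bottomrule
\end{tabular}
\end{center}

The first row is not tight for small $r$, and we do not close that gap. Also, unlike the attack of \cite{CNSS}, ours are adaptive throughout. Many rounds are unavoidable for actual failure, because a sketch can spend a fresh block of rows on each round~\cite{ACS}.

\medskip\noindent{\bf Technique.}
A query consists of a signal on a special key $h$ and a random tail. If the estimator can tell a low signal from a high one, its answer is correlated with the tail. The universal attack uses this correlation as a stochastic gradient, and moves the \emph{direction of the signal} toward the kernel of $A$. The stateless attack instead converts fresh noise into a fixed bias, a little at a time. The probability of reporting $h$ then drifts upward at a rate that can be read off a Hermite expansion, and it cannot exceed one.

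Our main upper bound rests on a description of a Gaussian sketch after adaptive use. It equals a Gaussian matrix that is independent of the interaction, plus a perturbation that is controlled by a martingale. A heavy hitters query leaks $1/\epsilon$ numbers, so the perturbation is large in Frobenius norm. We keep it small in operator norm by projecting each query off a few randomly chosen earlier queries. The remaining errors are caught by small auxiliary sketches, and the Frobenius norm bounds their number.

\medskip\noindent{\bf Related work:}
The signal-plus-tail queries and the correlation in Lemma~\ref{lem:gain} come from \cite{CNSS,ACS}, and are close in spirit to fingerprinting~\cite{SU}. The random choice of $h$ follows \cite{ACS,CS}. The attack of \cite{CS} keeps the signal direction fixed and updates the noise covariance by matrix multiplicative weights, whereas ours maintains a single vector. Checking an estimator and learning from its mistakes is the framework of \cite{GLWYZ,GLLMWYZ}. Charging each of $1/\epsilon$ keys as a separate query in the bound of \cite{GLLMWYZ} gives $\sqrt r/\epsilon$ again, which is why we need the operator norm argument. We also use sketch switching~\cite{BJWY}, bounded noise as in \cite{DK}, and F\"ollmer's drift~\cite{Fol,Leh}. Theorem~\ref{thm:stateless} adapts the bucket-level privacy argument of \cite{CLNSSS} so that no state is needed.

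\medskip\noindent{\bf Overview:}
Section~\ref{sec:attack} describes the attacks and Section~\ref{sec:proofs} analyses them. Section~\ref{sec:dist} studies the distribution of a sketch given the outputs. Section~\ref{sec:est} constructs the heavy hitters estimators. Section~\ref{sec:norm} extends the attacks to norms.

\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $e_i$ for the standard basis vectors. Inputs are nonzero real vectors and arithmetic is exact. Throughout, $0<\epsilon\le1/2$ and $0<\alpha\le1/10$. The letter $C$ denotes a sufficiently large absolute constant, which may differ between occurrences.

\begin{definition}[Correct outputs]
Key $i$ is \emph{heavy} if $v_i^2\ge\epsilon\|v\|^2$ and \emph{light} if $v_i^2\le\epsilon\|v\|^2/4$. A set of keys is \emph{correct} if it contains all heavy keys and no key of value $0$. It is \emph{strongly correct} if it also contains no light key. A norm estimate $Q$ is correct if $|Q-\|v\|^2|\le\alpha\|v\|^2$.
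\end{definition}

\begin{definition}[Responders]
A matrix $A\in\R^{d\times n}$ is drawn once. In each step an adversary, who sees only the earlier outputs, chooses an input $v$. A \emph{responder}, who knows $A$, applies a measurable randomized estimator to $Av$. A general responder may choose a new estimator before every step. A \emph{stateless} responder always applies the same estimator, with fresh coins. That estimator may depend on $A$ and on a seed drawn in advance, but not on the step number or on earlier queries.
\end{definition}

Our attacks use the weak notion of correctness, which is that of \cite{CNSS}. They allow a general responder to know the adversary's entire past and the distribution of its next input, as in \cite{CS}. Our constructions are strongly correct and see only sketches.

A $d\times n$ matrix is \emph{Gaussian} if its entries are i.i.d.\ $\mathcal N(0,1/d)$.

\begin{fact}[{\cite[Theorem 4.6.1]{Ver}}]\label{fact:embed}
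Let $V$ be a fixed subspace, $\delta,\beta\in(0,1/2)$, and $G$ a Gaussian matrix with at least $C\delta^{-2}(\dim V+\log(1/\beta))$ rows. With probability at least $1-\beta$, all $x,x'\in V$ satisfy $|\ip{Gx}{Gx'}-\ip{x}{x'}|\le\delta\|x\|\|x'\|$.
\end{fact}

\section{Attack Description}\label{sec:attack}

\subsection{Query Vectors}

Fix $\gamma=1/50$ and $N=\lceil Cd\rceil$. The attacks use only the first $N+1$ keys, so we may assume $n=N+1$. The special key $h$ is uniform among them. We identify $\R^N$ with the vectors that vanish at $h$. Let $A'$ be $A$ without column $h$, and let $P$ be the orthogonal projection onto the row space of $A'$.

\begin{lemma}[Imitating the special key]\label{lem:mimic}
If $N\ge2d/\gamma$, then with probability at least $1-\gamma$ over $h$ there is $a\in\R^N$ with $Pa=a$, $A'a=Ae_h$ and $\|a\|^2\le2d/(\gamma N)$.
\end{lemma}

We call such an $h$ \emph{good}. The vector $a$ appears only in the analysis.

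Each query has a fresh \emph{tail} $z\sim\mathcal N(0,I_N/N)$ and a fresh \emph{signal} $w\in[w_0,w_0+W]$. In a \emph{probe}, $w$ is uniform on this interval. In a \emph{test}, $w$ is a uniformly chosen endpoint. The adversary converts each output to a \emph{sign} $s\in\{-1,1\}$. For heavy hitters we take $w_0=0$ and $W^2=6\epsilon/\gamma$, and $s=1$ exactly when $h$ is reported.

Let $\psi_t(w)$ be the expected sign in step $t$, given the history and the signal $w$. The responder's \emph{advantage} is
\[
\Delta_t=\tfrac12\bigl(\psi_t(w_0+W)-\psi_t(w_0)\bigr)\in[-1,1].
\]
The \emph{intended} sign of a test is $-1$ at the lower endpoint and $1$ at the upper one. Given the history, a test receives the unintended sign with probability $(1-\Delta_t)/2$.

\subsection{Universal Attack}

\begin{algorithm}[Attack on general responders]\label{alg:general}
Set $r=\lceil4W^2d^2/\gamma^5\rceil$, $\eta=\sqrt{\gamma/r}$ and $y_1=0\in\R^N$. For $t=1,\dots,r$:
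\begin{enumerate}
\item Choose a probe or a test with equal probability, query $w_t(e_h-y_t)+z_t$, and obtain the sign $s_t$.
\item After a probe set $y_{t+1}=y_t+\eta s_tz_t$. After a test set $y_{t+1}=y_t$.
\end{enumerate}
\end{algorithm}

\begin{lemma}[Properties of Algorithm~\ref{alg:general}]\label{lem:general}
Fix $A$ and a good $h$, and let $N\ge22d/\gamma^3$. For every responder, $\frac1r\sum_t\E\Delta_t\le\gamma$, and $\E\|y_t\|^2\le\gamma$ for all $t\le r$.
\end{lemma}

\subsection{Attack on Stateless Responders}

\begin{algorithm}[Attack on stateless responders]\label{alg:stateless}
Set $r=\lceil8W^4d^2/\gamma^6\rceil$, $\rho=1/\sqrt{2r}$, $\sigma_t^2=(1-\rho^2)^{t-1}$ and $y_1=0\in\R^N$. For $t=1,\dots,r$:
\begin{enumerate}
\item Issue one probe and one independent test, both of the form $we_h+y_t+\sigma_tz$.
\item Set $y_{t+1}=y_t+\rho\sigma_ts_tz_t$, where $s_t$ and $z_t$ are the sign and tail of the probe.
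\end{enumerate}
\end{algorithm}

\begin{lemma}[Properties of Algorithm~\ref{alg:stateless}]\label{lem:stateless}
Fix $A$ and a good $h$, and let $N\ge2\sqrt{2r}$. For every stateless responder, $\frac1r\sum_t\E\Delta_t\le\gamma$, and for all $t\le r$,
\[
\E\|y_t\|^2\le2,\qquad \E\bigl|\|y_t\|^2+\sigma_t^2-1\bigr|\le7(\sqrt r/N)^{1/2}.
\]
\end{lemma}

The three lemmas are proved in Section~\ref{sec:proofs}. They give our main result.

\begin{theorem}[Forcing heavy hitters errors]\label{thm:attack}
Let $A\in\R^{d\times n}$ be any matrix with $n\ge Cd$. Against every responder, Algorithm~\ref{alg:general} makes at most $\lceil C\epsilon d^2\rceil$ queries. Against every stateless responder, Algorithm~\ref{alg:stateless} makes at most $2\lceil C\epsilon^2d^2\rceil$ queries. In both cases the expected fraction of incorrect outputs is at least $1/5$.
\end{theorem}

\begin{proof}
The query counts follow from $W^2=O(\epsilon)$, and the conditions on $N$ hold for a large $C$. Condition on a good $h$.

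A test with $w=0$ has $v_h=0$, so the sign $1$ is an error. A test with $w=W$ has the form $We_h+x$ with $x\in\R^N$. Key $h$ is heavy if $\|x\|^2\le W^2/(2\epsilon)$, and then the sign $-1$ is an error. In Algorithm~\ref{alg:general} we have $\E\|x\|^2\le1+\gamma W^2$, and in Algorithm~\ref{alg:stateless} we have $\E\|x\|^2\le3$. In either case Markov's inequality shows that $h$ fails to be heavy with probability at most $2\gamma$.

Thus a test is answered incorrectly with probability at least $(1-\gamma)/2-2\gamma$, on average over $t$. Tests make up half of the queries in expectation. The expected fraction of errors is therefore at least
\begin{equation}\label{eq:fraction}
(1-\gamma)\cdot\tfrac12\cdot\bigl(\tfrac{1-\gamma}2-2\gamma\bigr)>\tfrac15.\qedhere
\end{equation}
\end{proof}

It follows that a tenth of the outputs are wrong with probability at least $1/9$. This holds after any history, so $O(\log(1/\beta))$ repetitions contain such a run with probability $1-\beta$. The theorem also gives the lower bounds in the table: a sketch whose outputs are all correct with probability $0.9$ has an expected error fraction of at most $0.1$.

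\section{Proofs for the Attack Properties}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:mimic}]
Let $\Pi$ project onto the row space of $A$ and put $\tau=\Pi_{hh}$. Since $\operatorname{tr}\Pi\le d$, with probability at least $1-\gamma$ we have $\tau\le d/(\gamma N)\le1/2$. The vector $a'=e_h-(I-\Pi)e_h/(1-\tau)$ vanishes at $h$, has the same sketch as $e_h$, and has squared norm $\tau/(1-\tau)\le2\tau$. Take $a=Pa'$.
\end{proof}

\begin{lemma}[Gain]\label{lem:gain}
Let $F:\R^N\to[-1,1]$ be measurable, $x,g\in\R^N$, $\sigma>0$, and $\psi(w)=\E_zF(x+wg+\sigma z)$. For the signal and tail of a probe,
\[
\E\bigl[F(x+wg+\sigma z)\ip zg\bigr]=\frac{\sigma}{NW}\bigl(\psi(w_0+W)-\psi(w_0)\bigr).
\]
\end{lemma}

\begin{proof}
Differentiating the Gaussian density gives $\psi'(w)=(N/\sigma)\E_z[F(x+wg+\sigma z)\ip zg]$. Average over $w$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:general}}

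Put $g_t=a-Py_t$. The sketch in step $t$ is $A'(w_tg_t+z_t)$. Given the history, the expected sign is a fixed function of $w_tg_t+z_t$. By Lemma~\ref{lem:gain}, a probe has conditional expectation $\E[s_t\ip{z_t}{g_t}]=2\Delta_t/(NW)$.

A probe replaces $g_t$ by $g_t-\eta s_tPz_t$. Since $Pg_t=g_t$ and $\E\|Pz_t\|^2\le d/N$, we get, with room to spare in the last term,
\begin{equation}\label{eq:potential}
\E\|g_{t+1}\|^2\le\E\|g_t\|^2-\frac{2\eta}{NW}\E\Delta_t+\frac{4\eta^2d}N.
\end{equation}
Sum over $t$ and use $\|g_1\|^2\le2d/(\gamma N)$:
\[
\frac1r\sum_t\E\Delta_t\le\frac W2\Bigl(\frac{2d}{\gamma\eta r}+4\eta d\Bigr)\le\frac{2Wd}{\gamma^{3/2}\sqrt r}\le\gamma.
\]

For $t\le r$ we have $\eta(t-1)\le\sqrt{\gamma(r-1)}\le2Wd/\gamma^2$. Using $\Delta_t\ge-1$ in \eqref{eq:potential} therefore gives
\[
\E\|g_t\|^2\le\frac dN\Bigl(\frac2\gamma+\frac4{\gamma^2}+4\gamma\Bigr)\le\frac{5d}{\gamma^2N}.
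\]
Hence $\E\|Py_t\|^2\le2\|a\|^2+2\E\|g_t\|^2\le11d/(\gamma^2N)\le\gamma/2$. Finally, $(I-P)z_t$ is independent of the sketch and so of $s_t$. Thus $(I-P)y_t$ is a martingale, and $\E\|(I-P)y_t\|^2\le\eta^2r/2=\gamma/2$. \qed

\begin{remark}[Rounds]\label{rem:rounds}
The attack can hold $y$ fixed during a round of $q\le d$ i.i.d.\ queries and apply their updates together. Each term $s_tPz_t$ has a conditional mean of norm at most $N^{-1/2}$. Splitting into martingale and drift bounds the second moment of a round's sum by $2qd/N+2q^2/N\le4qd/N$. So \eqref{eq:potential} holds when summed over a round, and $\lceil r/d\rceil$ rounds suffice.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:stateless}}

Condition on the responder's seed. For $x\in\R^N$, let $\bar F(x)$ be the expected sign on input $we_h+x$, averaged over $w$ uniform in $[w_0,w_0+W]$. Because the responder is stateless, $\bar F$ does not depend on $t$. Define
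\[
f_t(z)=\bar F(y_t+\sigma_tz),\qquad\Phi_t=\E_zf_t(z)\in[-1,1],\qquad\mu_t=\E_z[f_t(z)z].
\]
Given the history and $z_t$, the mean of $s_t$ is $f_t(z_t)$. So $\mu_t$ is the conditional mean of $s_tz_t$.

Write $f_t=\sum_jf_t^{(j)}$ for the orthogonal decomposition by Hermite degree. The operator $T_\rho f(z)=\E_{z'}f(\rho z+\sqrt{1-\rho^2}\,z')$ multiplies the degree $j$ part by $\rho^j$, and that part has the parity of $j$~\cite[Chapter 11]{OD}. The update rule gives
\[
\Phi_{t+1}=(T_\rho f_t)(s_tz_t)=\sum_{j\text{ even}}\rho^jf_t^{(j)}(z_t)+s_t\sum_{j\text{ odd}}\rho^jf_t^{(j)}(z_t).
\]
Conditionally on the history, its expectation is
\[
\Phi_t+\sum_{j\text{ odd}}\rho^j\,\E_z\bigl[f_t^{(j)}(z)^2\bigr]\ge\Phi_t+\rho N\|\mu_t\|^2,
\]
since $f_t^{(1)}(z)=N\ip{\mu_t}z$. Summing over $t$ yields
\begin{equation}\label{eq:mu}
\sum_{t\le r}\E\|\mu_t\|^2\le\frac2{\rho N}.
\end{equation}

The sketch in step $t$ is $A'(y_t+wa+\sigma_tz)$, so Lemma~\ref{lem:gain} gives $\ip{\mu_t}a=2\sigma_t\Delta_t/(NW)$. As $\sigma_t^2\ge1/2$, Cauchy--Schwarz gives $\Delta_t^2\le W^2(d/\gamma)N\|\mu_t\|^2$. By \eqref{eq:mu},
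\[
\frac1r\sum_t\E\Delta_t^2\le\frac{\sqrt8\,W^2d}{\gamma\sqrt r}\le\gamma^2,
\]
which implies the first claim.

Split $y_t$ into its drift $\sum_{t'<t}\rho\sigma_{t'}\mu_{t'}$ and a martingale. The martingale has second moment at most $\rho^2r=1/2$. By \eqref{eq:mu}, the drift has second moment at most $\rho^2r\cdot2/(\rho N)=\sqrt{2r}/N\le1/2$. Hence $\E\|y_t\|^2\le2$.

The quantity $\|y_t\|^2+\sigma_t^2$ starts at $1$ and has increments
\[
\rho^2\sigma_t^2(\|z_t\|^2-1)+2\rho\sigma_t\ip{y_t}{s_tz_t-\mu_t}+2\rho\sigma_t\ip{y_t}{\mu_t}.
\]
We bound the expected absolute value of the three resulting sums. The first is at most $\frac12\sqrt{2/N}$. The second is a martingale with second moment at most $4/N$. The third is at most $2\rho\sqrt{2r}\sqrt{2/(\rho N)}\le4(\sqrt r/N)^{1/2}$, by Cauchy--Schwarz and \eqref{eq:mu}. Adding the bounds proves the last claim. \qed

\section{Sketch Distribution}\label{sec:dist}

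We turn to upper bounds. Let $\phi$ be the density proportional to $(1-\xi^2)^4$ on $[-1,1]$. Its score $\theta(\xi)=-\phi'(\xi)/\phi(\xi)=8\xi/(1-\xi^2)$ has mean zero and a finite fourth moment under $\phi$.

Consider the following process, in which $A$ is a Gaussian $d\times n$ matrix. A \emph{transcript} begins with a seed that is independent of $A$. In each of finitely many steps, the transcript so far determines finitely many Lipschitz functions $F_{t,i}:\R^{d\times n}\to\R$. The values $o_{t,i}=F_{t,i}(A)+\xi_{t,i}$ are then appended, with fresh independent $\xi_{t,i}\sim\phi$. Define
\[
\Gamma=\frac1d\sum_{t,i}\theta(\xi_{t,i})\nabla F_{t,i}(A).
\]
Given $A$, this is a sum of martingale differences.

\begin{lemma}[Decomposition]\label{lem:decomp}
Suppose $\E\|\Gamma\|_F<\infty$. On an extended probability space we can write $A=Z+Y$, where $Z$ is Gaussian and independent of the complete transcript, $\E\|Y\|\le\E\|\Gamma\|$, and $\E\|Y\|_F\le\E\|\Gamma\|_F$.
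\end{lemma}

\begin{proof}
We apply F\"ollmer's construction~\cite{Fol,Leh} to the posterior. Fix the transcript. The conditional law of $A$ has a density $f(A)\propto\prod_{t,i}\phi(o_{t,i}-F_{t,i}(A))$ with respect to the Gaussian law. The function $f$ is bounded, nonnegative and Lipschitz. Regarding $\Gamma$ as a function of $A$, we have $\nabla f=d\cdot f\,\Gamma$ almost everywhere (with $\Gamma=0$ where $f=0$).

Under a measure $\mathbb P$, let $(X_s)_{0\le s\le1}$ be a matrix Brownian motion whose entries have variance $s/d$, with filtration $(\mathcal F_s)$. Let $\mathbb Q$ have density $f(X_1)$ with respect to $\mathbb P$. Under $\mathbb Q$, the matrix $X_1$ has the conditional law of $A$.

The density process $M_s=\E_{\mathbb P}[f(X_1)\mid\mathcal F_s]$ is positive for $s<1$. By It\^o's formula it is a stochastic integral against $X$ with integrand
\[
\E_{\mathbb P}[\nabla f(X_1)\mid\mathcal F_s]=d\cdot M_s\,\E_{\mathbb Q}[\Gamma(X_1)\mid\mathcal F_s].
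\]
By Girsanov's theorem,
\[
Z_s=X_s-\int_0^s\E_{\mathbb Q}[\Gamma(X_1)\mid\mathcal F_{s'}]\,\mathrm ds'
\]
has under $\mathbb Q$ the law that $X$ has under $\mathbb P$. Set $A=X_1$, $Z=Z_1$ and $Y=A-Z$. The law of $Z$ is the same for every transcript, which gives independence. Jensen's inequality, averaged over transcripts, gives both bounds on $Y$.
\end{proof}

As a first application we obtain an optimal stateless norm estimator.

\begin{theorem}[Stateless norm estimation]\label{thm:normupper}
Let $A$ be Gaussian with $d\ge C\sqrt r/\alpha^2$ rows. On input $v$, output $\|Av\|^2e^{\alpha\xi/4}$ with a fresh $\xi\sim\phi$. With probability at least $0.99$, all $r$ adaptive queries are answered correctly.
\end{theorem}

\begin{proof}
Consider an ideal run, whose seed is the adversary's randomness. Let $F_t(A)$ be $4/\alpha$ times the logarithm of the ratio $\|Av_t\|^2/\|v_t\|^2$, after clipping the ratio to $[1/2,2]$. The ideal output is $\|v_t\|^2e^{\alpha o_t/4}$. Since $\|\nabla F_t\|_F\le12/\alpha$, we have $\E\|\Gamma\|_F=O(\sqrt r/(d\alpha))$.

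Apply Lemma~\ref{lem:decomp}. With probability $0.995$ we have $\|Y\|\le\alpha/20$, by Markov's inequality. The queries are determined by the transcript and so are independent of $Z$. By Fact~\ref{fact:embed}, with probability $0.995$ all of them satisfy $|\|Zv_t\|/\|v_t\|-1|\le\alpha/20$. On both events $\|Av_t\|/\|v_t\|\in[1-\alpha/10,1+\alpha/10]$ for all $t$. Then clipping never occurs, the ideal and real runs coincide, and every output is correct.
\end{proof}

\section{Estimators}\label{sec:est}

Both heavy hitters estimators contain an independent copy of Theorem~\ref{thm:normupper} with $\alpha=1/10$, which costs $O(\sqrt r)$ rows. For that copy, the rest of the system is part of the adversary. Given its output $Q$, we \emph{rescale} $v$ to $v/\sqrt{Q/0.9}$, which by linearity can be done on the sketches. With probability $0.99$, every rescaled input satisfies $0.9\le\|v\|\le1$. Heavy keys then have $|v_i|\ge0.9\sqrt\epsilon$, and light keys have $|v_i|\le0.5\sqrt\epsilon$.

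\subsection{A Stateful Estimator}

\begin{theorem}[Stateful heavy hitters]\label{thm:stateful}
There are a linear sketch with $O(\sqrt{r/\epsilon}+\epsilon^{-5}+\epsilon^{-3}\log n)$ rows and a responder that, with probability at least $0.9$, is strongly correct on all $r$ adaptive queries.
\end{theorem}

Set $\kappa=\sqrt\epsilon/100$, $m=\kappa^{-2}$ and $J=\lceil500m^2\rceil$. Increasing $r$ if necessary, assume $r\ge m^2$. Let $d'=\lceil Cm(J+\log(nr))\rceil$. Besides the norm sketch, we stack independent Gaussian matrices:
\begin{itemize}
\item a main matrix $A$ with $d=\lceil C\sqrt r/\kappa\rceil+d'$ rows;
\item auxiliary matrices $B_j$ and $G_j$, for $j\le J$, with $d'$ rows each.
\end{itemize}
The total is as claimed, because $m^3\log r=O(m^5+\sqrt r)$. Write $L_j=G_j^\top G_j$.

\begin{algorithm}[Stateful responder]\label{alg:responder}
Start in phase $j=1$ with the subspace $U=\{0\}$. On each rescaled input $v$:
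\begin{enumerate}
\item Let $u\in U$ minimize $\|A(v-u)\|$, and put $x=v-u$. Compute
\[
\hat v=A^\top Ax+L_ju,\qquad\tilde v=B_j^\top B_jv.
\]
\item Draw $\xi_0,\dots,\xi_n\sim\phi$, and toss a coin that shows heads with probability $p=m^2/r$.
\item If the coin shows tails and $\|\hat v-\tilde v\|_\infty/\kappa+\xi_0\le7$, report $\{i:|\hat v_i+\kappa\xi_i|\ge70\kappa\}$.
\item Otherwise report $\{i:|\tilde v_i|\ge70\kappa\}$, replace $U$ by $U+\operatorname{span}\{v\}$, and increase $j$. Give up if $j>J$.
\end{enumerate}
\end{algorithm}

The responder stores the sketches of the inputs that span $U$. It finds $u$ as a linear combination of them, so $Ax$ and $G_ju$ are available to it.

\begin{lemma}[Auxiliary sketches]\label{lem:aux}
With probability at least $0.98$, the following hold in every step until the responder gives up:
\begin{equation}\label{eq:aux}
0.9\le\|v\|\le1,\qquad\|\tilde v-v\|_\infty\le\kappa,\qquad\|L_ju'-u'\|_\infty\le\kappa\|u'\|\ \text{ for all }u'\in U.
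\end{equation}
Whenever \eqref{eq:aux} holds, the output is strongly correct and contains no key with $|v_i|<\kappa$.
\end{lemma}

\begin{proof}
The first condition was established above. The subspace $U$ of phase $j$ is chosen before $G_j$ is used. Fact~\ref{fact:embed} for the spaces $U+\operatorname{span}\{e_i\}$ gives the third condition.

For the second, fix all randomness except $B_j$. The outputs of phase $j$, other than its last, do not depend on $B_j$. So the inputs of phase $j$ are a prefix of a fixed sequence, namely the one obtained if the comparison in step 3 always passes. Apply Fact~\ref{fact:embed} to $\operatorname{span}\{v,e_i\}$, with a union bound over that sequence, the keys and the phases.

If step 3 reports, then $\|\hat v-\tilde v\|_\infty\le8\kappa$. Thus in both branches the values that are thresholded are within $10\kappa$ of $v$. Heavy keys have $|v_i|\ge90\kappa$ and light keys have $|v_i|\le50\kappa$.
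\end{proof}

It remains to show that the responder is unlikely to give up. We need one martingale bound.

\begin{lemma}[Operator norm]\label{lem:mart}
Let $(\mathcal G_t)_{t\le r}$ be a filtration, $r\ge m^2$ and $p=m^2/r$. Let $b_t$ be $\mathcal G_{t-1}$-measurable vectors with $\|b_t\|\le1$. Let $c_t\in\{0,1\}$ and vectors $a_t$ be $\mathcal G_t$-measurable, with $\Pr[c_t=1\mid\mathcal G_{t-1}]=p$. Suppose that given $\mathcal G_{t-1}$ and $c_t$, the vector $a_t$ has mean zero, covariance at most $I$, and $\E\|a_t\|^4\le m^2$. If $\sum_tc_tb_tb_t^\top\preceq I$ always, then $\E\|\sum_ta_tb_t^\top\|^2\le4r$.
\end{lemma}

\begin{proof}
Let $S_t=\sum_{t'\le t}a_{t'}b_{t'}^\top$, so $\E\|S_r\|_F^2\le rm$. Since $\E[S_r\mid\mathcal G_{t-1},c_t]=S_{t-1}$, Jensen's inequality gives
\[
p\sum_t\E\|S_{t-1}b_t\|^2=\E\sum_tc_t\|S_{t-1}b_t\|^2\le\E\sum_tc_t\|S_rb_t\|^2\le\E\|S_r\|_F^2\le rm.
\]
Now expand
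\[
S_rS_r^\top=\sum_t\|b_t\|^2a_ta_t^\top+R+R^\top,\qquad R=\sum_t(S_{t-1}b_t)a_t^\top.
\]
The first sum is a predictable part of norm at most $r$, plus a martingale whose squared Frobenius norm has mean at most $rm^2\le r^2$. The matrix $R$ is a martingale with $\E\|R\|_F^2\le m\cdot rm/p=r^2$. Hence $\E\|S_rS_r^\top\|\le4r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stateful}]
We couple the real run with an ideal run to which Lemma~\ref{lem:decomp} applies.

\medskip\noindent\emph{The ideal run.}
Its seed consists of the adversary's randomness, the norm sketch and its noise, the matrices $B_j,G_j$, and the coins. It stops if \eqref{eq:aux} fails or $j>J$. In step $t$ (we often omit this subscript) let
\[
H=\{i:|v_i|\ge\kappa\},\qquad V^i=U+\operatorname{span}\bigl(\{v,e_i\}\cup\{e_{i'}:i'\in H\}\bigr)\quad(i\in[n]).
\]
Then $|H|\le m$ and $\dim V^i\le2J$. Let $\omega(A)$ be the maximum of $|\|Ay\|-1|$ over unit vectors $y\in\bigcup_iV^i$, and let $\chi(A)$ be $2-4\omega(A)$ clipped to $[0,1]$. Thus $\|\nabla\chi\|_F\le4$, we have $\chi=1$ when $\omega\le1/4$, and $\chi=0$ when $\omega\ge1/2$.

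Regarding $\hat v$ as a function of $A$, define
\[
F_i(A)=\chi\cdot\frac{\hat v_i-v_i}\kappa\quad(i\in H),\qquad F_0(A)=\chi\cdot\min\Bigl\{9,\frac{\|\hat v-\tilde v\|_\infty}\kappa\Bigr\}.
\]
The run observes $o_i=F_i(A)+\xi_i$ for $i\in H\cup\{0\}$. If the coin shows tails and $o_0\le7$, it reports $\{i\in H:|v_i+\kappa o_i|\ge70\kappa\}$. Otherwise it performs step 4.

The objects $v,\tilde v,U,H$, and so the functions $F_i$, are determined by the preceding transcript. By Lemma~\ref{lem:aux}, an ideal step agrees with the real step whenever \eqref{eq:aux} holds and $\chi=1$.

\medskip\noindent\emph{Gradients.}
Suppose $\omega(A)\le1/2$. Then $u$ is unique and smooth in $A$, and
\[
\|Ax\|\le\|Av\|\le3/2,\qquad\|x\|\le3,\qquad\|u\|\le4.
\]
For $g\in\R^n$, let $u_g\in U$ be defined by $\ip{Au_g}{Au'}=\ip g{L_ju'}-\ip{Ag}{Au'}$ for all $u'\in U$. Put $Dg=g+u_g$, which is linear in $g$. We claim that
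\begin{equation}\label{eq:grad}
\nabla\ip g{\hat v}=(Ax)(Dg)^\top+(ADg)x^\top.
\end{equation}
Indeed, differentiating the normal equations $\ip{Au'}{Ax}=0$ in a direction $\dot A$ gives
\[
\ip{Au'}{A\dot u}=\ip{\dot Au'}{Ax}+\ip{Au'}{\dot Ax}\qquad(u'\in U).
\]
The derivative of $\ip g{\hat v}=\ip{Ag}{Ax}+\ip g{L_ju}$ is $\ip{\dot Ag}{Ax}+\ip{Ag}{\dot Ax}+\ip{Au_g}{A\dot u}$. Substituting $u'=u_g$ proves \eqref{eq:grad}.

Let $g$ be supported on $H$ or on a single key. By \eqref{eq:aux} and $\kappa\sqrt m=1$, we have $|\ip g{(L_j-I)u'}|\le\|g\|\|u'\|$ for $u'\in U$. Taking $u'=u_g$ in the definition of $u_g$ gives $\|Au_g\|\le\frac{11}2\|g\|$. Also
\begin{equation}\label{eq:error}
\hat v-v=(A^\top A-I)x+(L_j-I)u.
\end{equation}
Hence $\|Dg\|$, $\|ADg\|$ and $|\ip g{\hat v-v}|$ are all $O(\|g\|)$. In particular the functions $F_i$ are Lipschitz, and $\|\kappa\nabla F_0\|_F=O(1)$.

\medskip\noindent\emph{Residuals.}
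Let $\mathcal T$ be the set of steps that end a phase and have $\chi>0$. If $t<t'$ are in $\mathcal T$, then $x_t\in U_{t'}$, so $Ax_t\perp Ax_{t'}$. All these $x_t$ lie in the space $V^1$ of the last step in $\mathcal T$, on which $\|y\|\le2\|Ay\|$. So $\|\sum_{\mathcal T}\beta_tx_t\|\le2\|\sum_{\mathcal T}\beta_tAx_t\|\le3\|\beta\|$ for all coefficients $\beta$. Therefore
\begin{equation}\label{eq:resid}
\sum_{t\in\mathcal T}(Ax_t)(Ax_t)^\top\preceq\tfrac94I,\qquad\sum_{t\in\mathcal T}x_tx_t^\top\preceq9I.
\end{equation}

\medskip\noindent\emph{The size of $\Gamma$.}
Put $g_t=\sum_{i\in H_t}\theta(\xi_{t,i})e_i$. By \eqref{eq:grad},
\begin{align*}
d\kappa\,\Gamma={}&\sum_t\chi_t(Ax_t)(D_tg_t)^\top+\sum_t\chi_t(AD_tg_t)x_t^\top\\
&+\sum_t\Bigl(\ip{g_t}{\hat v_t-v_t}\nabla\chi_t+\theta(\xi_{t,0})\,\kappa\nabla F_{t,0}\Bigr),
\end{align*}
where terms vanish when $\chi_t=0$ and after the run stops. Use the filtration that starts with $A$ and the seed without its coins, and reveals the coin and noise of step $t$ at time $t$. All three sums are martingales.

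The increments of the third sum have squared Frobenius norm $O(1)$ in expectation, and those of the first two have $O(m)$. After scaling by constants, Lemma~\ref{lem:mart} applies to the transpose of the first sum with $(a_t,b_t)=(D_tg_t,\chi_tAx_t)$, and to the second with $(a_t,b_t)=(AD_tg_t,\chi_tx_t)$. Here $c_t$ indicates heads. Heads ends a phase, so \eqref{eq:resid} supplies the last hypothesis of the lemma. We conclude that
\[
\E\|\Gamma\|=O\Bigl(\frac{\sqrt r}{d\kappa}\Bigr),\qquad\E\|\Gamma\|_F=O\Bigl(\frac{\sqrt{rm}}{d\kappa}\Bigr).
\]

\medskip\noindent\emph{Counting phases.}
Write $A=Z+Y$ as in Lemma~\ref{lem:decomp}. The spaces $V_t^i$ are independent of $Z$. By Markov's inequality, Fact~\ref{fact:embed} and the choice of $d$, the following all hold with probability at least $0.96$:
\begin{enumerate}
\item[(i)] $\|Y\|\le1/8$ and $\|Y\|_F^2\le m$;
\item[(ii)] $|\ip{y}{(Z^\top Z-I)y'}|\le(\kappa/6)\|y\|\|y'\|$ for all $t,i$ and all $y,y'\in V_t^i$;
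\item[(iii)] at most $100m^2$ coins show heads.
\end{enumerate}
By (i) and (ii), $\omega_t(A)\le1/4$, so $\chi_t=1$ in every step.

Consider a step that ends a phase on tails. There $\|\hat v-\tilde v\|_\infty>6\kappa$. By \eqref{eq:aux} and \eqref{eq:error}, some key $i$ has $|\ip{e_i}{(A^\top A-I)x}|>\kappa$. Since $A^\top A-I=(Z^\top Z-I)+Z^\top Y+Y^\top A$, item (ii) gives
\[
\kappa/2\le2\|Yx\|+\|Y^\top Ax\|,\qquad\text{so}\qquad\kappa^2/4\le8\|Yx\|^2+2\|Y^\top Ax\|^2.
\]
By \eqref{eq:resid}, the right side sums to at most $77\|Y\|_F^2\le77m$ over these steps. So there are at most $308m^2$ of them. With (iii), at most $408m^2<J$ phases end.

Intersect this event with the event of Lemma~\ref{lem:aux} for the real run. By induction on $t$ the two runs coincide, so the real responder never gives up and is always strongly correct. The probability is at least $0.94$.
\end{proof}

\subsection{A Stateless Estimator}

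\begin{theorem}[Stateless heavy hitters]\label{thm:stateless}
There are a linear sketch with $O(\epsilon^{-1}\sqrt r\log^2(nr/\epsilon))$ rows and a stateless responder that, with probability at least $0.9$, is strongly correct on all $r$ adaptive queries.
\end{theorem}

\begin{proof}
Let $\lambda=\lceil C\log(nr/\epsilon)\rceil$, $b=\lceil5000/\epsilon\rceil$, $\ell=\lceil C\sqrt r\lambda^2\rceil$ and $d=\ell b$. The entries of $A$ are independent, and each is a random sign with probability $1/b$ and zero otherwise. Row $j$ \emph{contains} key $i$ if $A_{ji}\ne0$. On a rescaled input $v$, count for each key the rows that contain it and have $|(Av)_j|\ge0.7\sqrt\epsilon$. Add independent $\mathcal N(0,\ell^2/(200\lambda))$ noise to each count, and report the keys that reach $\ell/2$.

Call row $j$ \emph{bad} for $(v,i)$ if it contains $i$ and $|\sum_{i'\ne i}A_{ji'}v_{i'}|\ge0.2\sqrt\epsilon$. Call it \emph{crowded} for $v$ if it contains more than $\lambda$ keys of $H=\{i:|v_i|>0.5\sqrt\epsilon\}$. For a fixed $v$ with $\|v\|\le1$, a row is bad with probability at most $\mu=1/(200b)$, by Chebyshev's inequality. It is crowded with probability at most $1/\lambda!$, since $|H|\le b$.

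Consider an ideal run that stops if rescaling fails, reports only keys of $H$, and ignores crowded rows. Replacing one row changes its vector of counts on $H$ by at most $\sqrt{2\lambda}$ in Euclidean norm. An adaptive sequence of $r$ Gaussian mechanisms with sensitivity $\Delta$ and noise variance $s^2$ is $(\varrho+2\sqrt{\varrho\log(1/\delta)},\delta)$-differentially private, where $\varrho=r\Delta^2/(2s^2)$~\cite{BS}. Here $\varrho=200r\lambda^2/\ell^2$. So the ideal run is $(1,\delta)$-private with respect to the rows, for $\delta=\mu^\lambda/\lambda$.

Fix a step, a key and $\lambda$ rows. Compare the run with one in which these rows are resampled, so that the query is independent of the original rows. By group privacy, all $\lambda$ rows are bad with probability at most $e^\lambda(\mu^\lambda+\lambda\delta)=2(e\mu)^\lambda$. The probability that at least $\ell/10$ rows are bad is therefore at most
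\[
2(e\mu)^\lambda\binom d\lambda\Big/\binom{\lceil\ell/10\rceil}\lambda\le2(20e\mu b)^\lambda=2(e/10)^\lambda.
\]
Likewise, a given row is crowded in a given step with probability at most $e/\lambda!+\delta$.

By a union bound, with probability $0.99$ no row is ever crowded, fewer than $\ell/10$ rows are bad for each query and key, every key lies in at least $0.9\ell$ rows, and all noise terms have magnitude at most $\ell/10$. Heavy keys then have count at least $0.8\ell$, and keys outside $H$ have count at most $0.1\ell$. If rescaling also succeeds in the real run, the two runs coincide and are strongly correct.
\end{proof}

\section{Extension: Attacks on Norm Sketches}\label{sec:norm}

The same algorithms break the AMS sketch~\cite{AMS} and every other linear norm sketch.

\begin{theorem}[Forcing norm errors]\label{thm:norm}
Let $A\in\R^{d\times n}$ with $n\ge C(d+\alpha^{-2})$. There are attacks that make at most $\lceil C\alpha^2d^2\rceil$ queries against any responder, and at most $2\lceil C\alpha^4d^2\rceil$ against any stateless responder, such that the expected fraction of incorrect norm estimates is at least $1/5$.
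\end{theorem}

\begin{proof}
Run Algorithms~\ref{alg:general} and~\ref{alg:stateless} with $N=\lceil C(d+\alpha^{-2})\rceil$, $w_0=1$ and $W=10\alpha$. Put $\Lambda_t=2+\|y_t\|^2$ in the first algorithm and $\Lambda_t=2$ in the second. The sign of an estimate $Q$ is $1$ exactly when $Q>(1+5\alpha)\Lambda_t$. In the second algorithm this rule does not depend on $t$, so Lemmas~\ref{lem:general} and~\ref{lem:stateless} both apply.

Condition on a good $h$. For a test with signal $w$, let $M=w^2(\Lambda_t-1)+1$.
\begin{itemize}
\item In Algorithm~\ref{alg:general}, $\|v\|^2-M=\|z\|^2-1-2w\ip{y_t}z$. Given the history, this has mean zero and variance at most $16\Lambda_t/N$.
\item In Algorithm~\ref{alg:stateless}, $\|v\|^2-M=\|y_t+\sigma_tz\|^2-1$. By Lemma~\ref{lem:stateless} and $\sqrt r=O(1+\alpha^2d)$, its expected absolute value is $O(N^{-1/2}+\alpha\sqrt{d/N})$.
\end{itemize}
In both cases $|\|v\|^2-M|\le\alpha\Lambda_t$ with probability at least $1-2\gamma$. Assume this holds.

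At $w=1$ we have $M=\Lambda_t$, so a correct $Q$ is at most $(1+\alpha)^2\Lambda_t<(1+5\alpha)\Lambda_t$. At $w=1+W$ we have $M\ge(1+10\alpha)\Lambda_t$, so a correct $Q$ is at least $(1-\alpha)(1+9\alpha)\Lambda_t>(1+5\alpha)\Lambda_t$. Thus the unintended sign is an error, and \eqref{eq:fraction} applies.
\end{proof}

Dividing the queries of Algorithm~\ref{alg:general} by $\sqrt{\Lambda_t}$ makes the threshold constant, so the attack also applies to the one-bit norm gap task of \cite{HW,CS}. By Remark~\ref{rem:rounds} it needs only $O(1+\alpha^2d)$ rounds. At the highest accuracy, $\alpha=\Theta(d^{-1/2})$, the stateless attack makes $O(1)$ queries. A bound of $\tilde O(1)$ in this regime was proposed in \cite{CNSS}. It therefore holds for stateless responders, while \cite{GLLMWYZ} shows that state allows $\tilde\Omega(d)$ queries at nearly the same accuracy.

\section*{Conclusion}

For long query sequences, adaptive heavy hitters require $\Theta(\sqrt{r/\epsilon})$ linear measurements, and $\tilde\Theta(\sqrt r/\epsilon)$ if the estimator is stateless. Two questions remain. The first is whether $\tilde O(\sqrt{r/\epsilon}+1/\epsilon)$ rows suffice for every $r$. Our additive term comes mainly from the auxiliary sketches, which a hierarchy like that of \cite{GLLMWYZ} might replace. The second is whether a stateful estimator can answer substantially more than $\ell^2$ queries with \CS{} itself. Our construction uses dense Gaussian matrices and does not decide this.

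\end{document}
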